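\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A non-rational unirational fourfold with a~primitive automorphism}
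\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth projective unirational fourfold that is not stably
rational and has a primitive biregular automorphism of positive entropy. It is
birational to a finite quotient of an abelian variety.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Let $f$ be a biregular automorphism of a smooth projective
variety\footnote{The ground field is $\C$ throughout.} $X$ of dimension $n$.

\begin{definition}[\cite{Zh09}]
The automorphism $f$ is imprimitive if there are a dominant rational map
$\phi\colon X\dashrightarrow B$ and a birational map
$h\colon B\dashrightarrow B$ such that
$$
\phi\circ f=h\circ\phi\qquad\text{and}\qquad 0<\dim(B)<n.
$$
Otherwise $f$ is primitive.
\end{definition}

By \cite{Gr03}, \cite{Yo87}, the topological entropy of $f$ is the logarithm of
the spectral radius of $f^{*}$ on $H^{*}(X,\C)$. Primitive automorphisms of
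positive entropy are those whose dynamics is complicated and does not reduce to
smaller dimension, and one would like to know which varieties carry them (see
\cite{Og14}). The maximal rationally connected fibration is preserved by every
automorphism. So a uniruled variety with a primitive automorphism is rationally
connected, and the following question arises.

\begin{question}
\label{question:main}
Suppose that $X$ is rationally connected and has a primitive automorphism of
positive entropy. Must $X$ be rational?
\end{question}

For $n=2$ the answer is positive by Castelnuovo's criterion. In higher
dimensions, the natural candidates for a negative answer have been the
following quotients.

\begin{example}
\label{example:Ueno}
Let $m\in\{4,6\}$, let $E_{m}$ be the elliptic curve with a group automorphism
of order $m$, and let $X_{n,m}$ be a resolution of $E_{m}^{n}/\mu_{m}$, where
$\mu_{m}$ acts diagonally. Then $X_{n,m}$ is rationally connected for $n<m$
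(see \cite{Ca11}, \cite{KL09}). Oguiso and Truong \cite{OT15} found primitive
automorphisms of positive entropy on $X_{3,6}$ and $X_{3,4}$.
\end{example}

The rationality problem for these varieties goes back to Ueno \cite{Ue75} and
Campana \cite{Ca11}. The threefold $X_{3,6}$ is rational by \cite{OT15}. The
threefold $X_{3,4}$ was shown to be unirational in \cite{COT14}, and then
rational in \cite{CT15}. The fourfold $X_{4,6}$ is unirational by \cite{COV15},
and the computations in \cite{Me17} indicate that $X_{4,6}$ and $X_{5,6}$ are
rational as well. We answer Question~\ref{question:main} by dividing
$E_{6}^{4}/\mu_{6}$ by a group of order four.

Let $\omega$ be a primitive cube root of unity. Put $R=\Z[\omega]$ and
$E=\C/R$. Let $\HH$ be the algebra of Hamilton quaternions over $\Q$, with
basis $1,\qi,\qj,\qk$, and let
$$
\LL=\Z+\Z\qi+\Z\qj+\Z\qk,\qquad
\OO=\LL+\Z\,\frac{1+\qi+\qj+\qk}{2}
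$$
be the Lipschitz order and the Hurwitz order. The ring $R\otimes\OO$ acts on the
abelian fourfold
$$
A=\big(\C\otimes\OO\big)\big/\big(R\otimes\OO\big)\cong E^{4}
$$
both from the left and from the right. Let $G$ be the group generated by the
left multiplications by $\omega$, $\qi$ and $\qj$. Then
$G\cong\mu_{3}\times Q_{8}$, where $Q_{8}$ is the quaternion group.

\begin{theorem}
\label{theorem:main}
The quotient $A/G$ has a projective resolution $X$ such that
\begin{itemize}
\item the fourfold $X$ is unirational,
\item the Brauer group $\Br(X)$ contains $(\Z/2)^{2}$,
\item the right multiplication by $2+\sqrt{-3}\,\qi$ induces a biregular
automorphism $f$ of $X$ of entropy $4\log(2+\sqrt{3})$, and $f^{m}$ is
primitive for every $m\ne 0$.
\end{itemize}
\end{theorem}

The Brauer group of a smooth projective stably rational variety is trivial
\cite{AM72}. This gives the following two corollaries.

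\begin{corollary}
The answer to Question~\ref{question:main} is negative for $n=4$, even if
rationality is replaced by stable rationality.
\end{corollary}

\begin{corollary}
\label{corollary:quotients}
For every $n\geqslant 4$, there is a finite quotient of an abelian variety of
dimension $n$ that is unirational and is not stably rational.
\end{corollary}

For Corollary~\ref{corollary:quotients}, multiply $A/G$ by $n-4$ copies of
$E/\{\pm 1\}\cong\mathbb{P}^{1}$. We make no claim about
Question~\ref{question:main} in dimension three.

The use of the Brauer group to prove non-rationality of quotients is due to
Saltman \cite{Sa84}, \cite{Sa87} and Bogomolov \cite{Bo87}, who treated linear
actions and actions on algebraic tori. A procedure for arbitrary actions is
given by Kresch and Tschinkel \cite{KT24}. In general, the hard part is to
decide which classes are unramified. We chose $G$ so that this difficulty
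disappears: its non-trivial elements have isolated fixed points, and its
subgroups have trivial Schur multipliers. The classes themselves come from the
action of $Q_{8}$ on $\NS(A)$. They exist because $\OO$ is not a projective
$\LL$-module.

The text is arranged as follows:
\begin{itemize}
\item in Section~\ref{section:proof} we deduce Theorem~\ref{theorem:main} from
Lemmas~\ref{lemma:H1}, \ref{lemma:unramified} and \ref{lemma:primitive};
\item these three lemmas occupy Sections~\ref{section:NS},
\ref{section:residues} and \ref{section:fibrations};
\item in Section~\ref{section:wreath} we obtain examples in all dimensions
divisible by four, and in the stable birational class of every finite linear
quotient.
\end{itemize}

\section{The proof of the theorem.}
\label{section:proof}

Put $V=\C\otimes\OO$ and $Y=A/G$. Let $X\to Y$ be the functorial resolution of
singularities. Then $X$ is projective, the morphism $X\to Y$ is an isomorphism
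over the smooth locus of $Y$, and every automorphism of $Y$ lifts to $X$ (see
Chapter~3 in \cite{Ko07}).

\begin{lemma}
\label{lemma:unirational}
The fourfold $X$ is unirational.
\end{lemma}

\begin{proof}
The group $G$ contains the scalar $-\omega$, which has order $6$. So $Y$ is a
quotient of $E^{4}/\mu_{6}$. The latter variety is unirational by the main
theorem of \cite{COV15}.
\end{proof}

\begin{lemma}
\label{lemma:free}
Every non-trivial element of $G$ has finitely many fixed points in $A$. The
equality $H^{2}(H,\C^{*})=0$ holds for every subgroup $H\subseteq G$.
\end{lemma}

\begin{proof}
Take $\omega^{a}q\in G$, where $q\in Q_{8}$. Its eigenvalues on $V$ are
$\omega^{a}\eta$, where $\eta$ runs through the eigenvalues of $q$. We have
$\eta^{4}=1$, and $\eta\ne 1$ unless $q=1$. Hence $\omega^{a}\eta=1$ only for
the identity element, which gives the first assertion.

Every Sylow subgroup of $H$ is either cyclic or equal to $Q_{8}$. These groups
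have trivial Schur multipliers, which gives the second assertion.
\end{proof}

Let $A^{\circ}\subset A$ be the set of points with trivial stabilizer. Its
complement is finite by Lemma~\ref{lemma:free}. Put $Y^{\circ}=A^{\circ}/G$. We
regard $Y^{\circ}$ as an open subset of $X$.

\begin{lemma}
\label{lemma:H1}
There is an isomorphism $H^{1}(G,\Pic(A))\cong(\Z/2)^{2}$.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:NS}.
\end{proof}

\begin{lemma}
\label{lemma:open-part}
The group $\Br(Y^{\circ})$ contains $(\Z/2)^{2}$.
\end{lemma}

\begin{proof}
Since $A\setminus A^{\circ}$ has codimension four, we have
$H^{0}(A^{\circ},\mathbb{G}_{m})=\C^{*}$ and $\Pic(A^{\circ})=\Pic(A)$. The
Hochschild--Serre spectral sequence
\begin{equation}
\label{equation:HS}
H^{p}\big(G,H^{q}(A^{\circ},\mathbb{G}_{m})\big)\Longrightarrow
H^{p+q}\big(Y^{\circ},\mathbb{G}_{m}\big)
\end{equation}
in \'etale cohomology gives an exact sequence
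$$
H^{2}\big(G,\C^{*}\big)\longrightarrow N\longrightarrow
H^{1}\big(G,\Pic(A)\big)\stackrel{d_{2}}{\longrightarrow}H^{3}\big(G,\C^{*}\big),
$$
where $N$ is the kernel of $\Br(Y^{\circ})\to\Br(A^{\circ})$. The first term
vanishes by Lemma~\ref{lemma:free}. By Lemma~\ref{lemma:H1}, it remains to show
that $d_{2}=0$.

Consider the analogous spectral sequence for the action of $G$ on the whole of
$A$, which converges to the cohomology of the stack $[A/G]$. It maps to
\eqref{equation:HS}, and this map is an isomorphism on the rows $q=0$ and
$q=1$. So $d_{2}$ may be computed on $[A/G]$. The origin of $A$ is fixed by
$G$, and it defines a section of the morphism $[A/G]\to BG$. Therefore the edge
map
$$
H^{3}\big(G,\C^{*}\big)\longrightarrow H^{3}\big([A/G],\mathbb{G}_{m}\big)
$$
is injective. The image of $d_{2}$ lies in its kernel, so $d_{2}=0$.
\end{proof}

\begin{lemma}
\label{lemma:unramified}
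The restriction map $\Br(X)\to\Br(Y^{\circ})$ is an isomorphism.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:residues}.
\end{proof}

Lemmas~\ref{lemma:open-part} and \ref{lemma:unramified} show that $\Br(X)$
contains $(\Z/2)^{2}$. We turn to the automorphism. Put
$$
u=2+\sqrt{-3}\,\qi\in R\otimes\OO,
$$
where $\sqrt{-3}=1+2\omega$. Then $(u-2)^{2}=3$, so that $u$ is a unit with
inverse $4-u$. Let $g$ be the automorphism of $A$ given by the right
multiplication by $u$. It commutes with $G$. Hence it descends to $Y$ and lifts
to an automorphism $f$ of $X$.

The right multiplication by $\qi$ has trace zero on $V$. So the eigenvalues of
$g$ on $V$ are $2+\sqrt{3}$ and $2-\sqrt{3}$, each with multiplicity two.

\begin{lemma}
\label{lemma:entropy}
The entropy of $f$ equals $4\log(2+\sqrt{3})$.
\end{lemma}

\begin{proof}
By \cite{Gr03}, \cite{Yo87}, the entropy is the logarithm of the largest
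dynamical degree, where the $p$-th dynamical degree is the spectral radius on
$H^{p,p}$. Two maps that are semi-conjugate by a generically finite dominant
rational map have the same dynamical degrees \cite{DN11}. This applies to $g$
and $f$. Put $\lambda=2+\sqrt{3}$. Since
$H^{p,p}(A)=\bigwedge^{p}V^{*}\otimes\bigwedge^{p}\overline{V}{}^{*}$, the
dynamical degrees of $g$ are $1,\lambda^{2},\lambda^{4},\lambda^{2},1$.
\end{proof}

The next lemma is a general criterion, and we will use it again in
Section~\ref{section:wreath}.

\begin{lemma}
\label{lemma:primitive}
Let $T$ be an abelian variety, let $H$ be a finite group of group automorphisms
of $T$, and let $t$ be a group automorphism of $T$ that commutes with $H$.
Suppose that
\begin{itemize}
\item no eigenvalue of $t$ on $H_{1}(T,\Q)$ is a root of unity,
\item no non-zero proper subspace of $H_{1}(T,\Q)$ is invariant under both $H$
and $t$.
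\end{itemize}
Then the automorphism induced by $t$ on the functorial resolution of $T/H$ is
primitive.
\end{lemma}

\begin{proof}
This is proved in Section~\ref{section:fibrations}.
\end{proof}

\begin{lemma}
\label{lemma:irreducible}
The triple $(A,G,g^{m})$ satisfies the hypotheses of
Lemma~\ref{lemma:primitive} for every $m\ne 0$.
\end{lemma}

\begin{proof}
Put $K=\Q(\omega)$ and $D=K\otimes\HH$. Then $H_{1}(A,\Q)=D$, and $D$ is a
central simple $K$-algebra of dimension four. The eigenvalues of $g^{m}$ on $D$
are $(2\pm\sqrt{3})^{m}$. They are real and irrational, so they are neither
roots of unity nor elements of $K$.

Suppose that a non-zero proper subspace $J\subset D$ is invariant under $G$ and
$g^{m}$. The elements of $G$ span $D$ over $\Q$, so that $J$ is a left ideal.
Then $D\cong\mathrm{Mat}_{2}(K)$, and $J$ is a simple $D$-module. The right
multiplication by $u^{m}$ is an endomorphism of this module, so it is a scalar
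in $K$. Thus $g^{m}$ has an eigenvalue in $K$, which is impossible.
\end{proof}

So $f^{m}$ is primitive for every $m\ne 0$. This finishes the deduction of
Theorem~\ref{theorem:main}.

\begin{remark}
The rational connectedness of $X$ can be seen without \cite{COV15}. The group
$G$ contains the scalar $e^{2\pi\sqrt{-1}/6}$, whose age on $V$ is $2/3$. So the
Reid--Tai condition fails at the origin, and $X$ is uniruled by \cite{KL09}.
Since $f$ is primitive, the maximal rationally connected fibration of $X$ maps
it to a point.
\end{remark}

\section{Hermitian forms.}
\label{section:NS}

Here we prove Lemma~\ref{lemma:H1}, keeping the notation of
Section~\ref{section:proof}.

\begin{lemma}
\label{lemma:Pic0}
There is an isomorphism $H^{1}(G,\Pic(A))\cong H^{1}(G,\NS(A))$.
\end{lemma}

\begin{proof}
The element $\zeta=-\omega$ is central in $G$, so it acts trivially on the
groups $H^{p}(G,\Pic^{0}(A))$. On the other hand, the relation
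$\zeta^{2}-\zeta+1=0$ holds on $A$, and hence on the dual abelian variety
$\Pic^{0}(A)$. So $\zeta-1=\zeta^{2}$ is an automorphism of the $G$-module
$\Pic^{0}(A)$, and it induces the zero map on cohomology. Therefore
$H^{p}(G,\Pic^{0}(A))=0$ for all $p$. Now use the exact sequence
$0\to\Pic^{0}(A)\to\Pic(A)\to\NS(A)\to 0$.
\end{proof}

We regard $\OO$ as a $Q_{8}$-module by left multiplication. Recall that every
left fractional ideal of the Hurwitz order is principal.

\begin{lemma}
\label{lemma:NS}
The subgroup $\mu_{3}\subset G$ acts trivially on $\NS(A)$, and there is an
isomorphism of $Q_{8}$-modules $\NS(A)\cong\Hom_{\Z}(\OO,\OO)$.
\end{lemma}

\begin{proof}
By the Appell--Humbert theorem, the group $\NS(A)$ consists of the Hermitian
forms $h$ on $V$ whose imaginary part is integral on $R\otimes\OO$. Scalars of
absolute value one preserve every Hermitian form, which gives the first
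assertion.

To give a Hermitian form on $V$ is to give a $\Z$-bilinear map
$h\colon\OO\times\OO\to\C$ such that $h(y,x)=\overline{h(x,y)}$. The integrality
condition says that $\mathrm{Im}(r\,h(x,y))\in\Z$ for all $r\in R$ and all
$x,y\in\OO$. Equivalently, the values of $h$ on $\OO\times\OO$ lie in
$\frac{2}{\sqrt{3}}R$. The numbers $\omega$ and $\overline{\omega}$ form a
$\Z$-basis of $R$. So the elements of $\NS(A)$ are exactly the forms
$$
h(x,y)=\frac{2}{\sqrt{3}}\Big(\omega\,b(x,y)+\overline{\omega}\,b(y,x)\Big),
$$
where $b\colon\OO\times\OO\to\Z$ is an arbitrary bilinear form, and $b$ is
determined by $h$. This correspondence commutes with $Q_{8}$. Thus
$\NS(A)\cong\Hom_{\Z}(\OO,\OO^{\vee})$, where $\OO^{\vee}$ is the dual module.

Let $x\mapsto x^{*}$ be the quaternion conjugation. The form
$\mathrm{Trd}(x^{*}y)$ on $\HH$ is invariant under $Q_{8}$. It identifies
$\OO^{\vee}$ with
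$$
\big\{y\in\HH\ \big\vert\ \mathrm{Trd}(\OO y)\subseteq\Z\big\},
$$
which is a left fractional ideal of $\OO$. Hence $\OO^{\vee}\cong\OO$ as
$Q_{8}$-modules.
\end{proof}

The group $\NS(A)$ is torsion free, so that $H^{1}(\mu_{3},\NS(A))=0$. By the
inflation-restriction sequence and Lemmas~\ref{lemma:Pic0} and \ref{lemma:NS},
we get
$$
H^{1}\big(G,\Pic(A)\big)\cong H^{1}\big(Q_{8},\Hom_{\Z}(\OO,\OO)\big)
\cong\Ext^{1}_{\Z[Q_{8}]}\big(\OO,\OO\big).
$$

Let $z$ be the central involution of $Q_{8}$. Then $\LL=\Z[Q_{8}]/(1+z)$. Any
extension of $\OO$ by $\OO$ is torsion free and splits over $\Q$, so it is
annihilated by $1+z$. Therefore
$$
H^{1}\big(G,\Pic(A)\big)\cong\Ext^{1}_{\LL}\big(\OO,\OO\big).
$$

\begin{lemma}
\label{lemma:Ext}
There is an isomorphism $\Ext^{1}_{\LL}(\OO,\OO)\cong(\Z/2)^{2}$.
\end{lemma}

\begin{proof}
Put $\rho=(1+\qi+\qj+\qk)/2$. The elements of even norm in $\OO$ form the
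two-sided ideal
$$
\pp=(1+\qi)\OO=\OO(1+\qi),
$$
and $\OO/\pp\cong\mathbb{F}_{4}$. This ideal is a subgroup of index two in
$\LL$. The group $\{b\in\LL\mid b\rho\in\LL\}$ contains $\pp$ and does not
contain $1$, so it equals $\pp$. Hence there is an exact sequence of left
$\LL$-modules
$$
0\longrightarrow\pp\longrightarrow\LL\oplus\LL\longrightarrow\OO\longrightarrow 0,
$$
where the maps are $b\mapsto(-b\rho,b)$ and $(a,b)\mapsto a+b\rho$. It shows
that $\Ext^{1}_{\LL}(\OO,\OO)$ is the cokernel of the restriction map
$$
\Hom_{\LL}\big(\LL\oplus\LL,\OO\big)\longrightarrow\Hom_{\LL}\big(\pp,\OO\big).
$$

A homomorphism $\pp\to\OO$ extends to an endomorphism of the left $\HH$-module
$\HH$. So it is the right multiplication by an element $c$ such that
$\pp c\subseteq\OO$. Thus $\Hom_{\LL}(\pp,\OO)=(1+\qi)^{-1}\OO$.

A homomorphism $\LL\oplus\LL\to\OO$ has the form $(a,b)\mapsto ax+by$ with
$x,y\in\OO$. Its restriction to $\pp$ corresponds to $c=y-\rho x$. So the image
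of the restriction map is $\OO$, and the cokernel is
$(1+\qi)^{-1}\OO/\OO\cong\OO/\pp\cong(\Z/2)^{2}$.
\end{proof}

Lemma~\ref{lemma:H1} follows.

\begin{remark}
The choice of the lattice matters. For the isogenous fourfold $E\otimes\LL$, the
same computation gives $\Ext^{1}_{\LL}(\LL,\LL^{\vee})=0$ in place of
$(\Z/2)^{2}$.
\end{remark}

\section{Exceptional divisors.}
\label{section:residues}

Here we prove Lemma~\ref{lemma:unramified}. We use the purity theorem for the
Brauer group in the following form (see Chapter~3 in \cite{CTS21}). For a
regular integral Noetherian $\C$-scheme, the Brauer group is the subgroup of the
Brauer group of the function field that consists of the classes with zero
residue along every prime divisor.

Take a point $y\in Y\setminus Y^{\circ}$. Let $\mathcal{O}_{y}^{h}$ be the
henselization of the local ring of $Y$ at $y$, and let $U_{y}$ be the
complement of the closed point in $\mathrm{Spec}(\mathcal{O}_{y}^{h})$.

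\begin{lemma}
\label{lemma:local}
The group $H^{2}(U_{y},\mathbb{G}_{m})$ is trivial.
\end{lemma}

\begin{proof}
Let $P\in A$ be a point over $y$, and let $H\subseteq G$ be its stabilizer.
Define $\mathcal{O}_{P}^{h}$ and $U_{P}$ in the same way. Then
$\mathcal{O}_{y}^{h}$ is the ring of $H$-invariants in $\mathcal{O}_{P}^{h}$,
and $U_{P}\to U_{y}$ is an \'etale Galois cover with group $H$ by
Lemma~\ref{lemma:free}.

The ring $\mathcal{O}_{P}^{h}$ is regular and strictly henselian, and it has
dimension four. Hence $\Pic(U_{P})=0$, and purity gives
$H^{2}(U_{P},\mathbb{G}_{m})=\Br(\mathcal{O}_{P}^{h})=0$. Moreover, we have
$$
H^{0}\big(U_{P},\mathbb{G}_{m}\big)=\C^{*}\times(1+\mathfrak{m}),
$$
where $\mathfrak{m}$ is the maximal ideal. The group $1+\mathfrak{m}$ is
uniquely divisible by Hensel's lemma, so its cohomology as an $H$-module
vanishes in positive degrees. The Hochschild--Serre spectral sequence now gives
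$H^{2}(U_{y},\mathbb{G}_{m})\cong H^{2}(H,\C^{*})$, and this group is trivial by
Lemma~\ref{lemma:free}.
\end{proof}

Take $\alpha\in\Br(Y^{\circ})$, and let $F$ be a prime divisor on $X$. By
purity, it suffices to show that the residue of $\alpha$ along $F$ is zero. This
is clear if $F$ meets $Y^{\circ}$.

Otherwise $F$ is contracted to a point $y\in Y\setminus Y^{\circ}$. Let
$\mathcal{O}_{F}^{h}$ be the henselization of the local ring of $X$ at the
generic point of $F$, and let $K_{F}$ be its field of fractions. The local
homomorphism $\mathcal{O}_{Y,y}\to\mathcal{O}_{F}^{h}$ factors through
$\mathcal{O}_{y}^{h}$. Hence the morphism $\mathrm{Spec}(K_{F})\to Y^{\circ}$
factors through $U_{y}$. So the image of $\alpha$ in $\Br(K_{F})$ is zero by
Lemma~\ref{lemma:local}. Henselization changes neither the residue field nor
the value group, so the residue of $\alpha$ along $F$ is zero.

Lemma~\ref{lemma:unramified} follows.

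\section{Invariant fibrations.}
\label{section:fibrations}

Here we prove Lemma~\ref{lemma:primitive}, using its notation. In \cite{OT15},
primitivity is checked by means of relative dynamical degrees. We look instead
at the tangent spaces to the fibers (compare the study of invariant foliations
on Kummer surfaces in \cite{CF03}). We identify all tangent spaces of $T$ with
its Lie algebra $\mathrm{Lie}(T)$.

\begin{lemma}
\label{lemma:linear}
Let $\phi\colon T\dashrightarrow B$ be a dominant rational map such that
$\phi\circ t=h\circ\phi$ for a birational map $h$. Then there is an abelian
subvariety $T_{0}\subseteq T$ such that
$\ker(d\phi_{x})=\mathrm{Lie}(T_{0})$ for a general point $x\in T$.
\end{lemma}

\begin{proof}
We only use the assumption that no eigenvalue of $t$ is a root of unity. So we
may replace $t$ by a power, and assume that the Zariski closure $\Sigma$ of the
group generated by $dt$ in $\mathrm{GL}(\mathrm{Lie}(T))$ is connected. Then
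every non-zero power of $dt$ generates a Zariski dense subgroup of $\Sigma$.

Put $k=\dim(T)-\dim(B)$, and consider the rational map
$$
\gamma\colon T\dashrightarrow\mathrm{Gr}\big(k,\mathrm{Lie}(T)\big),\qquad
x\mapsto\ker(d\phi_{x}).
$$
We have $\gamma\circ t=dt\circ\gamma$. In particular, the domain of definition
$U$ of $\gamma$ is $t$-invariant.

Let $x\in U$ be a torsion point. It is periodic for $t$, so that $\gamma(x)$ is
fixed by a non-zero power of $dt$. Then $\gamma(x)$ is fixed by $\Sigma$, and
hence by $dt$. Torsion points are dense in $U$. Therefore
$\gamma\circ t=\gamma$.

An automorphism of a real torus is ergodic for the Haar measure if none of its
eigenvalues is a root of unity \cite{Ha43}. So $\gamma$ is constant almost
everywhere, and hence it is constant. Let $W\subseteq\mathrm{Lie}(T)$ be its
value.

Let $x\in T$ be a general point, and let $Z$ be the closure of the irreducible
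component of the fiber of $\phi$ that passes through $x$. Near $x$, the variety
$Z$ is smooth and has constant tangent space $W$. So it contains $x+\exp(w)$ for
all small $w\in W$, and then for all $w\in W$ by analytic continuation. The
Zariski closure of $\exp(W)$ is an abelian subvariety $T_{0}$ such that
$W\subseteq\mathrm{Lie}(T_{0})$ and $x+T_{0}\subseteq Z$. Since
$\dim(Z)=k=\dim(W)$, we get $W=\mathrm{Lie}(T_{0})$.
\end{proof}

Suppose now that the automorphism induced by $t$ is imprimitive. Composing the
invariant fibration with the quotient map, we obtain a dominant rational map
$\phi\colon T\dashrightarrow B$ such that
$$
0<\dim(B)<\dim(T),\qquad \phi\circ t=h\circ\phi,\qquad
\phi\circ\sigma=\phi\ \text{ for all }\sigma\in H.
$$
Let $T_{0}$ be the abelian subvariety given by Lemma~\ref{lemma:linear}. It is
non-zero and proper. Differentiating the last two equalities, we see that
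$\mathrm{Lie}(T_{0})$ is invariant under $t$ and $H$. Then so are $T_{0}$ and the
subspace $H_{1}(T_{0},\Q)\subset H_{1}(T,\Q)$, contrary to the hypothesis.

Lemma~\ref{lemma:primitive} follows, and the proof of Theorem~\ref{theorem:main}
is complete.

\section{Wreath products.}
\label{section:wreath}

Let $\Gamma$ be a transitive subgroup of the symmetric group $\mathrm{S}_{r}$.

\begin{lemma}
\label{lemma:wreath}
Suppose that the triple $(T,H,t)$ satisfies the hypotheses of
Lemma~\ref{lemma:primitive}, and that $-1\in H$. Then the triple
$(T^{r},H^{r}\rtimes\Gamma,t\times\cdots\times t)$ satisfies them as well.
\end{lemma}

\begin{proof}
The automorphism $t\times\cdots\times t$ commutes with $H^{r}\rtimes\Gamma$, and
it has the same eigenvalues as $t$. Let $J\subseteq H_{1}(T,\Q)^{\oplus r}$ be a
non-zero invariant subspace. It is preserved by the change of sign of any one
summand. So $J$ is the direct sum of its intersections with the summands. Each
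intersection is invariant under $H$ and $t$, so it is either zero or the whole
summand. Since $\Gamma$ is transitive, the subspace $J$ contains all summands.
\end{proof}

\begin{theorem}
\label{theorem:4r}
For every $r\geqslant 1$, there is a smooth projective unirational variety of
dimension $4r$ that is not stably rational and has an automorphism of positive
entropy all of whose non-zero powers are primitive.
\end{theorem}

\begin{proof}
Let $X_{r}$ be the functorial resolution of
$A^{r}/(G^{r}\rtimes\mathrm{S}_{r})$. It is birational to the symmetric power
$\mathrm{Sym}^{r}(X)$, so it is unirational. The automorphism induced by
$g\times\cdots\times g$ has positive entropy by the proof of
Lemma~\ref{lemma:entropy}. Its non-zero powers are primitive by
Lemmas~\ref{lemma:primitive}, \ref{lemma:irreducible} and \ref{lemma:wreath}.

Take a non-zero class $\alpha\in\Br(X)$, and pull it back to the function field
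of $X\times\mathrm{Sym}^{r-1}(X)$. This field is a finite extension of
$\C(X_{r})$. Let $\beta\in\Br(\C(X_{r}))$ be the corestriction of the resulting
class. A residue of a corestriction is a sum of corestrictions of residues (see
Chapter~3 in \cite{CTS21}), so that $\beta\in\Br(X_{r})$.

The pull-back of $\beta$ to $X^{r}$ is
$\mathrm{pr}_{1}^{*}(\alpha)+\cdots+\mathrm{pr}_{r}^{*}(\alpha)$. The restriction
of this class to $X\times\{\mathrm{point}\}$ is $\alpha$. Hence $\beta\ne 0$, and
$X_{r}$ is not stably rational.
\end{proof}

The same argument shows that every counterexample to Noether's problem on
stable rationality over $\C$ gives a negative answer to
Question~\ref{question:main}.

\begin{theorem}
\label{theorem:linear}
Let $M$ be a faithful representation of a finite group $\Gamma$. Then $M/\Gamma$
is stably birational to a smooth projective unirational variety that has an
automorphism of positive entropy all of whose non-zero powers are primitive.
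\end{theorem}

\begin{proof}
Put $T=E^{2}$ and $H=\mu_{6}$, and let $t$ be given by the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The $H$-invariant
subspaces of $H_{1}(T,\Q)=\Q(\omega)^{2}$ are its $\Q(\omega)$-subspaces. For
$m\ne 0$, the eigenvalues of $t^{m}$ are real and irrational, so they do not lie
in $\Q(\omega)$. Thus $(T,H,t^{m})$ satisfies the hypotheses of
Lemma~\ref{lemma:primitive}.

The surface $S=T/H$ is rational. Indeed, write $E$ as $y^{2}=x^{3}+1$, so that a
generator of $H$ acts by $(x,y)\mapsto(\omega x,-y)$. The functions
$a=x_{1}/x_{2}$ and $b=y_{1}/y_{2}$ on $T$ are $H$-invariant, and
$$
x_{2}^{3}=y_{2}^{2}-1=\frac{1-b^{2}}{b^{2}-a^{3}}.
$$
So $\C(T)$ has degree at most six over $\C(a,b)$, which gives $\C(S)=\C(a,b)$.

Put $r=|\Gamma|$, and embed $\Gamma$ in $\mathrm{S}_{r}$ by the regular action.
Let $Z$ be the functorial resolution of
$T^{r}/(H^{r}\rtimes\Gamma)=S^{r}/\Gamma$. As in the proof of
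Theorem~\ref{theorem:4r}, the automorphism of $Z$ induced by
$t\times\cdots\times t$ has the required properties. Since $S$ is rational, the
variety $Z$ is birational to $(\C^{2})^{r}/\Gamma$. Finally, the quotients of any
two faithful representations of $\Gamma$ are stably birational by the no-name
lemma \cite{BK85}.
\end{proof}

\end{document}
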